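\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Irr}{\mathrm{Irr}}

\begin{document}
\title[Covering numbers for characters]{A short proof of Miller's covering theorem for characters of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Miller showed that for $n>4$, the $k$-th power of every nonlinear $\chi\in\Irr(S_n)$ contains all of $\Irr(S_n)$ exactly when $k\geq n-1$. We give a short proof that uses neither the semigroup property of Kronecker coefficients nor any tables.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
For a character $\chi$ of a finite group $G$, write $c(\chi)$ for the set of irreducible characters that occur in $\chi$, and say that $\chi$ \emph{covers} $G$ if $c(\chi)=\Irr(G)$.

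By a theorem of Burnside, each irreducible character occurs in some power of any given faithful character. Arad, Chillag, and Herzog \cite{ACH} studied the least exponent for which a single power covers $G$. Zisser \cite{Z} found its maximum over the nonlinear irreducible characters of an alternating group, and Miller \cite{M} did the same for symmetric groups (Theorem~\ref{main} below). Kundu and Velmurugan \cite{KV} have since determined the exponent for several families of characters of $S_n$.

Miller's proof, the only one we know of, builds constituents of $\chi^2$ and $\chi^4$ from small examples by means of the semigroup property of Kronecker coefficients \cite{CHM}. The difficult characters are those of rectangular shape. For these it uses, among other computations, a table of nineteen Kronecker coefficients of $S_{10}$ and a direct check of all rectangles with $n\leq 12$.

Here we deduce the rectangular case from the non-rectangular case. Squaring one polynomial shows that four factors of $\chi$ are enough to pass from $S_n$ to $S_{n-4}\times S_4$. On this subgroup a rectangle breaks into two non-rectangles, and the remaining $n-5$ factors serve both of them at once. The one rectangle too small for this, $(3,3)$, is handled by an outer automorphism of $S_6$.

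From \cite{M} we keep the division into two cases, the example giving the lower bound, and the idea of comparing the square of a non-rectangular character with the permutation character on ordered pairs. We obtain that comparison from multiplicity formulas going back to Saxl \cite{S} and Zisser \cite{Z} (see also \cite{V}), whose short proof is included. No result of these papers is assumed.

\begin{theorem}[Miller]\label{main}
For $n>4$ and $k\geq 1$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $c(\chi^k)=\Irr(S_n)$ for every nonlinear $\chi\in\Irr(S_n)$.
\item $c(\chi)\cup\dots\cup c(\chi^k)=\Irr(S_n)$ for every nonlinear $\chi\in\Irr(S_n)$.
\item $k\geq n-1$.
\end{enumerate}
\end{theorem}

\section{Notation and a basic lemma}
Characters are complex and nonzero. Restriction to a subgroup $H$ is written $\chi_H$, and induction to $G$ is written $\eta^G$. Since multiplicities are non-negative, $c(\alpha)\subseteq c(\alpha')$ and $c(\beta)\subseteq c(\beta')$ imply $c(\alpha\beta)\subseteq c(\alpha'\beta')$. We use this without comment.

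\begin{lemma}\label{descent}
Let $\alpha,\beta$ be characters of a finite group $G$, and let $H\leq G$. If $c((1_H)^G)\subseteq c(\alpha)$ and $\beta_H$ covers $H$, then $\alpha\beta$ covers $G$.
\end{lemma}

\begin{proof}
Every constituent of $(1_H)^G\beta=(\beta_H)^G$ occurs in $\alpha\beta$, and for each $\psi\in\Irr(G)$ we have $\langle(\beta_H)^G,\psi\rangle=\langle\beta_H,\psi_H\rangle>0$.
\end{proof}

\begin{corollary}\label{stable}
If $\alpha$ covers $G$, then so does $\alpha\beta$ for every character $\beta$.
\end{corollary}

\begin{proof}
Take $H=1$ in Lemma~\ref{descent}.
\end{proof}

\section{Proof of Theorem 1.1}
Let $\chi_\lambda$ be the irreducible character of $S_n$ indexed by the partition $\lambda$, and let $\zeta$ be the sign character. Then $\chi_{\lambda'}=\zeta\chi_\lambda$, where $\lambda'$ is the transpose of $\lambda$. A \emph{corner} of $\lambda$ is a box whose removal leaves the diagram of a partition, and a \emph{removable domino} is a pair of adjacent boxes with the same property. The \emph{rectangles} are the partitions with exactly one corner.

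We use the Littlewood--Richardson rule \cite[\S16]{J}: the multiplicity of $\chi_\mu\times\chi_\nu$ in the restriction of $\chi_\lambda$ to $S_{|\mu|}\times S_{|\nu|}$ is zero unless $\mu\subseteq\lambda$, and is then the number of semistandard fillings of $\lambda\smallsetminus\mu$ with content $\nu$ whose rows, read from right to left and from top to bottom, form a lattice word. Apart from one filling with four boxes, we need only the case $|\nu|\leq2$.

\begin{lemma}\label{square}
Let $n\geq4$ and let $\chi=\chi_\lambda\in\Irr(S_n)$ be nonlinear.
\begin{enumerate}[\rm (i)]
\item $\chi_{(n-2,2)}\in c(\chi^2)$.
\item If $\lambda$ is not a rectangle, then $c((1_{S_{n-2}})^{S_n})\subseteq c(\chi^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lambda$ has $r$ corners and $t$ removable dominoes. Let $K=S_{n-2}\times S_2$, and let $\eta$ be its linear character $1\times\chi_{(1,1)}$. The restrictions of $\chi$ to $S_{n-1}$ and to $K$ are multiplicity-free, and the first has $r$ constituents. In the second, each removable domino gives one constituent, and each of the $\binom r2$ pairs of corners gives two, which are interchanged by multiplication by $\eta$. Since $\chi$ is real, Frobenius reciprocity gives $\langle\chi^2,\chi_{(n)}\rangle=1$ and
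\begin{alignat*}{2}
\langle\chi^2,\chi_{(n)}+\chi_{(n-1,1)}\rangle
 &=\langle\chi_{S_{n-1}},\chi_{S_{n-1}}\rangle&&=r,\\
\langle\chi^2,\chi_{(n)}+\chi_{(n-1,1)}+\chi_{(n-2,2)}\rangle
 &=\langle\chi_K,\chi_K\rangle&&=r(r-1)+t,\\
\langle\chi^2,\chi_{(n-1,1)}+\chi_{(n-2,1,1)}\rangle
 &=\langle\chi_K,\eta\chi_K\rangle&&=r(r-1),
\end{alignat*}
because the three sums on the left are $(1_{S_{n-1}})^{S_n}$, $(1_K)^{S_n}$, and $\eta^{S_n}$. So the multiplicities in $\chi^2$ of $\chi_{(n)}$, $\chi_{(n-1,1)}$, $\chi_{(n-2,2)}$, $\chi_{(n-2,1,1)}$ are
\[
1,\qquad r-1,\qquad r(r-2)+t,\qquad (r-1)^2.
\]

If $r=1$, then $t=2$ because $\chi$ is nonlinear. If $r=2$, then $t\geq1$, because the only partition with two corners and no removable domino is $(2,1)$. Thus the third multiplicity is always positive, which is (i). For $r\geq2$ all four are positive, and (ii) follows from $(1_{S_{n-2}})^{S_n}=(1_K)^{S_n}+\eta^{S_n}$.
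\end{proof}

\begin{lemma}\label{nonrectangle}
If $n\geq4$ and the partition $\lambda$ of $n$ is not a rectangle, then $\chi_\lambda^{n-1}$ covers $S_n$.
\end{lemma}

\begin{proof}
Write $n=2m+s$ with $s\in\{1,2\}$. The $m$-th power of $(1_{S_{n-2}})^{S_n}$ is the permutation character on $m$-tuples of ordered pairs of distinct points. The stabilizer of a tuple of $m$ disjoint pairs is conjugate to $S_s$, so Lemma~\ref{square}(ii) gives
\[
c((1_{S_s})^{S_n})\subseteq c(\chi_\lambda^{2m}).
\]
The restriction of $\chi_\lambda^{s-1}$ covers $S_s$. This is trivial for $s=1$, and it holds for $s=2$ because $\lambda$ contains both $(2)$ and $(1,1)$. By Lemma~\ref{descent}, the product $\chi_\lambda^{2m}\chi_\lambda^{s-1}=\chi_\lambda^{n-1}$ covers $S_n$.
\end{proof}

The next lemma uses a small part of $\chi_{(n-2,2)}^2$. The full decomposition of this square is classical \cite{Mu}, but the part we need can be seen directly.

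\begin{lemma}\label{fourth}
If $n\geq4$ and $\chi\in\Irr(S_n)$ is nonlinear, then
\[
c((1_{S_{n-4}\times S_4})^{S_n})\subseteq c(\chi^4).
\]
\end{lemma}

\begin{proof}
Let $S_n$ permute the variables of $R=\mathbb C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. The component $R_j$ of degree $j$ is the permutation module on $j$-element subsets. The element $v=(x_1-x_2)(x_3-x_4)$ of $R_2$ is a polytabloid of shape $(n-2,2)$, so it generates the Specht module $W$ with character $\chi_{(n-2,2)}$ \cite[\S4]{J}. Now
\[
v^2=(-2x_1x_2)(-2x_3x_4)=4x_1x_2x_3x_4
\]
generates the module $R_4$. Hence multiplication $W\otimes W\to R_4$ is a surjective map of $S_n$-modules. Every constituent of $R_4$ therefore occurs in $\chi_{(n-2,2)}^2$, and so in $\chi^4$ by Lemma~\ref{square}(i).
\end{proof}

\begin{proof}[{\bf Proof of Theorem 1.1}]
Clearly (i) implies (ii). The character $\chi_{(n-1,1)}^j$ is a summand of the permutation character on $\{1,\dots,n\}^j$. When $j\leq n-2$, every $j$-tuple is fixed by a transposition, so by Frobenius reciprocity $\zeta$ does not occur in this permutation character. Hence (ii) implies (iii).

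To see that (iii) implies (i), it is enough by Corollary~\ref{stable} to show that $\chi_\lambda^{n-1}$ covers $S_n$ whenever $\chi_\lambda$ is nonlinear. By Lemma~\ref{nonrectangle} we may assume that $\lambda$ is a rectangle, say with $a$ rows of length $b$. Multiplication by $\zeta$ preserves covering, so we may also assume $b\geq a\geq2$. Since $n=ab>4$, either $n\geq8$ or $\lambda=(3,3)$.

Suppose that $n\geq8$, so that $b\geq3$. Let $H=S_{n-4}\times S_4$ and
\[
\mu=(\underbrace{b,\dots,b}_{a-2},\,b-1,\,b-3).
\]
This partition of $n-4$ is not a rectangle, since $a\geq3$ or $b\geq4$. Fill the upper box of $\lambda\smallsetminus\mu$ with $1$ and the three lower boxes with $1,1,2$. This filling is semistandard with lattice word $1211$, so $\chi_\mu\times\chi_{(3,1)}$ occurs in $(\chi_\lambda)_H$. Hence $(\chi_\lambda^{n-5})_H$ has the summand
\[
\chi_\mu^{n-5}\times\chi_{(3,1)}^{n-5}.
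\]
The first factor covers $S_{n-4}$ by Lemma~\ref{nonrectangle}. The second covers $S_4$ by Lemma~\ref{nonrectangle} and Corollary~\ref{stable}, as $n-5\geq3$. Thus $(\chi_\lambda^{n-5})_H$ covers $H$, and by Lemmas~\ref{fourth} and~\ref{descent}, the product $\chi_\lambda^4\chi_\lambda^{n-5}=\chi_\lambda^{n-1}$ covers $S_n$.

Finally, let $\lambda=(3,3)$. An outer automorphism $\tau$ of $S_6$ sends $3$-cycles to products of two disjoint $3$-cycles. So $\psi=\chi_{(5,1)}\circ\tau$ is an irreducible character of degree $5$ with value $-1$ on $3$-cycles. The irreducible characters of degree $5$ are $\chi_{(5,1)}$, $\zeta\chi_{(5,1)}$, $\chi_\lambda$, and $\zeta\chi_\lambda$, and the first two have value $2$ on $3$-cycles. Therefore $\psi$ is $\chi_\lambda$ or $\zeta\chi_\lambda$. By Lemma~\ref{nonrectangle}, $\chi_{(5,1)}^5$ covers $S_6$. Hence so does $\psi^5$, and so does $\chi_\lambda^5$.
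\end{proof}

\end{document}
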